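\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tP}{\tilde P}
\newcommand{\tE}{\tilde E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\mes}{\operatorname{mes}}

\title{Unbiased Rare-event Simulation at Constant Cost\\ for the Supremum of Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Monte Carlo computation of $w(b)=P(\sup_Tf>b)$ for a continuous Gaussian field $f$ on a compact set $T\subset\R^d$. We construct an estimator that has no discretization bias and whose relative variance and expected running time are bounded uniformly in $b$. Relative error $\varepsilon$ is therefore reached in $O(\varepsilon^{-2})$ operations. This holds in every dimension for locally stationary fields of any index $\alpha<2$, isotropic or not, and for nondegenerate twice differentiable fields. The rate $\varepsilon^{-2}$ is false for general fields of index $\alpha=2$ when $d\ge5$. With a Lipschitz mean and $d\geq 4$, the optimal number of evaluations is $\varepsilon^{-d/2+o(1)}$. The main tools are bounds on the number of near-maximizers of a Gaussian field with an arbitrary mean.
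\end{abstract}

\section{Introduction}

Let $f$ be a continuous Gaussian random field on a compact set $T\subset\R^d$ and let $M=\sup_Tf$. The quantity to be computed is
\[
w=w(b)=P(M>b).
\]
It tends to zero quickly as $b$ grows, so errors are measured relative to $w$.

\begin{definition}
An estimator $\hat w$ has $\varepsilon$--$\delta$ relative accuracy if $P(|\hat w-w|<\varepsilon w)>1-\delta$. Throughout, $\varepsilon,\delta\in(0,1/2)$.
\end{definition}

Li and Liu \cite{LL} showed that this accuracy can be reached at a cost independent of $b$. They assume that the correlation $r$ satisfies $1-r(s,t)\sim\Delta_sL(|s-t|)|s-t|^{\alpha_1}$ with $L$ slowly varying, and that the variance is constant or has a unique maximum of a prescribed shape. Each replicate of their biased estimator uses
\[
m=O\big(\varepsilon^{-d(2/\min(\alpha_1,\alpha_2)+2/\beta_1)}\big)
\]
points, where $\alpha_2$ and $\beta_1$ are H\"older exponents of the standard deviation and the correlation. The total cost is $O(m^3\varepsilon^{-2}\delta^{-1})$. This is $\varepsilon^{-14}\delta^{-1}$ for the Ornstein--Uhlenbeck process and $\varepsilon^{-20}\delta^{-1}$ for a smooth stationary field in the plane. By contrast, an event that is not rare and can be simulated exactly costs $O(\varepsilon^{-2}\log(1/\delta))$. We ask whether that cost is attainable for $w(b)$, uniformly in $b$.

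Closed-form approximations of $w(b)$ are surveyed in \cite{AT,Pit}. Adler, Blanchet and Liu \cite{ABL} gave algorithms whose cost is polynomial in $b$ and $1/\varepsilon$, and Li and Xu \cite{LX} obtained polynomial bounds simultaneously over families of means and variances. For Brownian motion, Bisewski, Crommelin and Mandjes \cite{BCM} found grids of $m$ points with relative bias $O(m^{-1/4})$ uniformly in $b$. Outside the rare-event setting, adaptive search is known to approximate the maximum of a Brownian path at a superpolynomial rate \cite{CHH,GVM}. These proofs rely on the Markov property. Branch and bound was analysed for smooth Gaussian paths with a regular maximum in \cite{FSZ}, and adaptive bisection was studied numerically for fractional Brownian motion in \cite{WW}. To our knowledge, \cite{LL} remains the best cost bound uniform in $b$ for general fields.

This paper makes three contributions. First, Theorem~\ref{T1} answers the question affirmatively for all $\alpha_1<2$ and for smooth fields, in every dimension, with an unbiased estimator. For $\alpha_1<2$ it also reduces the number of points $m$ above to $\varepsilon^{-o(1)}$. Second, Theorem~\ref{T2} gives a cost independent of $b$ under a doubling condition on the canonical metric, with no local expansion of the correlation or the variance. It includes anisotropic fields, a case left open in \cite{LL}. Third, Theorem~\ref{T3} shows that the answer is negative for some fields in the class of \cite{LL} with $\alpha_1=2$, and that the exponent in Theorem~\ref{T2} is sharp for them. As in \cite{LL}, certain operations on the deterministic mean and variance are charged unit cost. Remark~\ref{R1} compares the two cost models.

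Several ingredients are borrowed. Tilting the field at one random location comes from \cite{ABL,LL}, and attributing a union of events to the first one that occurs comes from \cite{KLM}. We remove bias by a random level as in \cite{McL,RG}, and our search is of the branch-and-bound type used in \cite{FSZ,GVM}. The main new work is in Lemmas~\ref{Lrough}, \ref{Lsmooth} and \ref{Lgen}, which count near-maximizers. The first is related in spirit to the winner-gap bounds of smoothed analysis \cite{RT}. The other two use Minty's parametrization of a monotone relation \cite{Min}, and Lemma~\ref{Lsmooth} adapts the polar-volume counting of \cite{AAFM}.

Section~\ref{S2} sets out the conditions. Section~\ref{S3} gives the algorithms and the theorems, and Section~\ref{S4} verifies the conditions for locally stationary fields. The theorems are proved in Sections~\ref{S5}, \ref{S6} and \ref{S7}.

\section{Preliminaries: Gaussian random fields and rare-event simulation}\label{S2}

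\subsection{Gaussian random fields}

Write $f=\mu+\sigma X$, where $\mu$ and $\sigma>0$ are continuous and $X$ is a continuous centered field with unit variance and correlation $r$. Let $\|\cdot\|$ be the norm of $L^2(P)$ and put
\[
\rho(s,t)=\|X(s)-X(t)\|=\sqrt{2-2r(s,t)},\qquad u=(b-\mu)/\sigma,\qquad u_*=\min_Tu .
\]
Thus $w=P(X(t)>u(t)\text{ for some }t)$. We assume $u\ge0$, since otherwise $w\geq1/2$. Distances in $T$ refer to $\rho$ unless written $|s-t|$. Condition C1 is always in force, while C2 and C3 are alternatives.

\begin{enumerate}
\item[C1] (Doubling.) For each $j\ge0$ there is a finite cover $\mathcal P_j$ of $T$ by nonempty compact \emph{cells}. Each cell of $\mathcal P_{j+1}$ has one parent in $\mathcal P_j$, and each cell is the union of its children. For some $\kappa\ge1$ and $D\ge2$, the cells of $\mathcal P_j$ have diameter at most $\kappa2^{-j}$, and a ball of radius $R2^{-j}$, $R\ge1$, meets at most $\kappa R^D$ of them.

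\item[C2] (Roughness.) For every $n$ there is an $N$ such that for every $K$ there is a $c_0>0$ with the following property. If $\ell\le c_0$ and the points $t_1,\dots,t_N$ have mutual distances in $[\ell,K\ell]$, then the covariance matrix of $(X(t_1),\dots,X(t_N))$ has at least $n$ eigenvalues not less than $c_0\ell^2$.

\item[C3] (Smoothness.) $T=[0,1]^d$, and $\mathcal P_j$ consists of the dyadic cubes of side $2^{-j}$. The map $t\mapsto X(t)\in L^2(P)$ has a Lipschitz derivative, and $\rho(s,t)\ge|s-t|/\kappa$. The function $u$ is $C^2$ with $|\nabla^2u|\le\kappa(1+u_*)$.
\end{enumerate}

The requirement on $u$ in C3 holds uniformly in $b$ if $\mu$ and $\sigma$ are $C^2$. Conditions C1 and C2 do not involve $\mu$ or $\sigma$. The next proposition is proved in Section~\ref{S4}. Its case $l=1$ is the correlation structure of \cite{LL}.

\begin{proposition}\label{P1}
Write $t=(t^1,\dots,t^l)$ with $t^i\in\R^{d_i}$. Suppose that $r(s,t)<1$ for $s\ne t$ and that, uniformly as $|s-t|\to0$,
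\[
1-r(s,t)\sim\sum_{i=1}^l\Delta_i(s)L_i(|s^i-t^i|)\,|s^i-t^i|^{\alpha_i},
\]
where $\Delta_i$ is positive and continuous, $L_i$ is slowly varying at zero, and $\alpha_i\in(0,2]$. Then C1 holds for every $D\geq2$ with $D>\sum_i2d_i/\alpha_i$, and equality is allowed if the $L_i$ are constant. If all $\alpha_i<2$, then C2 holds.
\end{proposition}

The letters $C$ and $c$ denote positive constants that may change between occurrences. They depend on the law of $X$, on the constants in our assumptions, and on auxiliary exponents such as $\theta$, $q$ and $s$. They do not otherwise depend on $b$, $\mu$ or $\sigma$, nor on the cells and levels considered. A bound containing $\theta$ is asserted for every small $\theta>0$, and we rename $\theta$ freely.

By C1, a cell has at most $C2^{iD}$ descendants $i$ generations down. Dudley's entropy bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT} therefore give the following estimate. If $F$ is a continuous centered Gaussian field on $B\in\mathcal P_j$ that vanishes at one point and satisfies $\|F(s)-F(t)\|\le C2^j\rho(s,t)$, then
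\begin{equation}\label{dud}
P\big(\max_B|F|>x\big)\le Ce^{-cx^2},\qquad x\ge0 .
\end{equation}
We write $\varphi$ for the standard normal density and $\bar\Phi$ for its tail. For $0\le x\le x'$,
\begin{equation}\label{mills}
\varphi(x)\le(x+1)\bar\Phi(x),\qquad \bar\Phi(x')\le\bar\Phi(x)e^{-(x'^2-x^2)/2}.
\end{equation}

\subsection{Rare-event simulation}

Real arithmetic, evaluations of $r$, $u$ and standard functions, and draws of uniform or truncated normal variables each count as one \emph{operation}. A \emph{site} is a point at which the field is simulated or $u$ is evaluated. The values at $m$ adaptively chosen sites are drawn one at a time from their conditional normal laws. This takes $O(m^3)$ operations by Cholesky updating, and it has the same law as reading the values off one sample path.

Suppose that an estimator $Z$ has bias at most $\varepsilon w/2$ and second moment at most $Aw^2$. Average $O(A\varepsilon^{-2})$ independent copies, and take the median of $O(\log(1/\delta))$ such averages. By the Chebyshev and Hoeffding inequalities, the result has $\varepsilon$--$\delta$ relative accuracy.

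\section{Main results}\label{S3}

\subsection{The change of measure}

Fix a large constant $\beta_0\ge2\kappa$, depending only on $X$ and $\kappa$. Let $\beta=2^{j_0}$ satisfy
\[
\max(u_*,\beta_0)\le\beta\le4\max(u_*,\beta_0).
\]
The cells of $\mathcal P_{j_0}$ are called \emph{roots}, and those of $\mathcal P_{j_0+j}$ have \emph{depth} $j$. We use two deterministic primitives, with a constant $\kappa'\ge1$.

\begin{enumerate}
\item[O1] Given $B\in\mathcal P_j$, $j\ge j_0$, one operation lists its children and returns a fixed point $t_B\in B$ with $u(t_B)\le\min_Bu+\kappa'2^{-j}$. Given a root $Q$ and $k\geq1$, the set $\mathcal N_k(Q)$ of roots $Q'$ with $\rho(t_Q,t_{Q'})\le k/\beta$ can be listed in $O(k^D)$ operations.
\end{enumerate}
Under C3 we take for $t_B$ the vertex of $B$ where $u$ is least. It satisfies O1 because multilinear interpolation of $u$ on $B$ has error $O(\beta4^{-j})$. For a root $Q$ define
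\[
v_Q=\min(u(t_Q),2\beta),\quad y_Q=\beta(X(t_Q)-v_Q),\quad\psi_Q=\min(1,e^{3y_Q}),\quad p_Q=E\psi_Q,
\]
and let $W=\sum_Qp_Q$. Explicitly, $p_Q=\bar\Phi(v_Q)+e^{9\beta^2/2-3\beta v_Q}\bar\Phi(3\beta-v_Q)$.
\begin{enumerate}
\item[O2] One operation draws a root $\bQ$ and a weight $V\in[W/\kappa',\kappa'W]$ such that $E[V;\bQ=Q]=p_Q$ for each root $Q$. For example, $\bQ=Q$ with probability $p_Q/W$, and $V=W$.
\end{enumerate}
The simulation measure $\tP$ is defined by drawing $(\bQ,V)$ and then giving $X$ the law $\psi_{\bQ}\,dP/p_{\bQ}$. Thus $X(t_{\bQ})$ is a mixture of two truncated normals, and the rest of the field has its original conditional law. For nonnegative functionals $F_Q$ of $X$,
\begin{equation}\label{cm}
\tE\big[VF_{\bQ}/\psi_{\bQ}\big]=\sum_QEF_Q,\qquad \tE F_{\bQ}\le\frac{\kappa'}W\sum_QEF_Q .
\end{equation}

\begin{remark}\label{R1}
The algorithm of \cite{LL} draws from a density proportional to $\bar\Phi(u(t))$, at a slightly shifted level, and uses its normalizing constant. Our primitives often reduce to this. Let $T=[0,1]^d$, use the boxes of Section~\ref{S4}, and suppose that
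\[
|u(s)-u(t)|\le C\big(\rho(s,t)+\beta\rho(s,t)^2\big).
\]
This holds in the constant-variance case of \cite{LL}, and in their other case when $L_2(x)x^{\alpha_2}=O(L_1(x)x^{\alpha_1})$, in their notation. The center of $B$ then serves as $t_B$. For O2, draw $t$ from the density $h\propto\bar\Phi(\min(u,2\beta))$, let $\bQ$ be the root containing $t$, and put $V=p_{\bQ}/(h(t)\mes\bQ)$. Since $u$ varies by $O(1/\beta)$ on a root, $V$ is comparable to $W$. For a stationary field $h$ is uniform, so both primitives are elementary. When $u$ is rougher than this, O1 is a real additional assumption: the known function $u$ must be approximately minimized over a box.
\end{remark}

\subsection{An adaptive discretization scheme and the algorithms}

Put $g=\beta(X-u)$. The \emph{test points} of a cell $B$ are its vertices when we work under C3, and the single point $t_B$ otherwise. Let $S(B)$ be the largest value of $g$ at the test points of $B$. Set $\nu=2$ under C3 and $\nu=1$ otherwise. For a level $k\ge1$ let
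\[
\lambda=k^{2/3},\qquad\eta_j=\lambda2^{-\nu j}.
\]
The following search has one further parameter $\chi>0$, which limits its size.

\begin{algorithm}[Search of a root $Q$ at level $k$]\label{A1}
Start with the list $\mathcal L_0=\{Q\}$. For $j=0,\dots,k$:
\begin{itemize}
\item[Step 1.] Simulate $g$ at the test points of the cells in $\mathcal L_j$. If a value is positive, stop and output $J_k(Q)=1$.
\item[Step 2.] If $j<k$, \emph{split} each $B\in\mathcal L_j$ with $S(B)\ge-\eta_j$. The children of the split cells form $\mathcal L_{j+1}$.
\end{itemize}
Output $J_k(Q)=0$ if no positive value is found, or as soon as more than $2^{\chi k}$ splits would be needed in total.
\end{algorithm}

Fix a total order $\prec$ on the roots, and define
\[
I_{Q,k}=J_k(Q)\prod_{Q'\in\mathcal N_k(Q),\ Q'\prec Q}\big(1-J_k(Q')\big),\qquad Z_k=VI_{\bQ,k}/\psi_{\bQ},\qquad Z_0=0 .
\]

\begin{algorithm}\label{A2}
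The parameters are $\gamma>0$ and $\bar k\le\infty$.
\begin{itemize}
\item[Step 1.] Draw a level $\bk$ with probabilities $\pi_k\propto2^{-\gamma k/2}$, $1\le k\le\bar k$.
\item[Step 2.] Independently of $\bk$, draw $(\bQ,V)$ and $X(t_{\bQ})$ under $\tP$.
\item[Step 3.] Compute $Z_{\bk}$ and $Z_{\bk-1}$ by Algorithm~\ref{A1}, using one sample path.
\item[Step 4.] Output $Z=(Z_{\bk}-Z_{\bk-1})/\pi_{\bk}$.
\end{itemize}
\end{algorithm}

\subsection{The main results}

\begin{theorem}\label{T1}
Assume C1, O1, O2, and either C2 or C3. Take $\chi=1/2$, $\gamma=3/2$ and $\bar k=\infty$. Then, uniformly in $b$,
\[
\tE Z=w(b),\qquad\tE Z^2\le Cw(b)^2,\qquad\tE(\text{number of operations})\le C .
\]
Hence $\varepsilon$--$\delta$ relative accuracy takes $O(\varepsilon^{-2}\log(1/\delta))$ expected operations.

Under C2, moreover, for all $\theta,\varepsilon>0$ one can choose $\chi$ and $k$ so that $Z_k$ uses at most $C\varepsilon^{-\theta}$ sites and satisfies $|\tE Z_k-w|\le\varepsilon w$ and $\tE Z_k^2\le Cw^2$.
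\end{theorem}

\begin{theorem}\label{T2}
Assume only C1, O1 and O2. Uniformly in $b$, $\varepsilon$--$\delta$ relative accuracy can be achieved with an expected number of sites at most
\[
C\varepsilon^{-2}\log(1/\delta)\quad\text{if }D<4,\qquad\quad C\varepsilon^{-D/2-\theta}\log(1/\delta)\quad\text{if }D\ge4 .
\]
For $D<4$ the estimator $Z$ is unbiased. For every $D$, the same accuracy can be achieved in $C\varepsilon^{-3D/2-\theta}\log(1/\delta)$ expected operations.
\end{theorem}

\begin{theorem}\label{T3}
Let $T=[0,1]^d$, $\sigma=1$, $b=1$ and $r(s,t)=\big(1+\sum_i\cos(s_i-t_i)\big)/(d+1)$. Consider a randomized algorithm that has access to $\mu$ through point evaluations. Suppose that it has $\varepsilon$--$\frac14$ relative accuracy for every $1$-Lipschitz $\mu:T\to[0,1]$. Then for small $\varepsilon$, its expected number of evaluations on the input $\mu=0$ is at least $c\varepsilon^{-d/2}$.
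\end{theorem}

The fields in Theorem~\ref{T3} satisfy conditions A1--A6 of \cite{LL} with $\alpha_1=2$. So for $d\ge5$ the rate $\varepsilon^{-2}$ cannot hold over that whole class. Theorem~\ref{T2} applies to these fields with $D=\max(d,2)$, and here O1 and O2 need only $O(1)$ point evaluations. Hence the exponent $d/2$ is sharp for $d\ge4$.

\begin{remark}
When neither C2 nor C3 holds, we do not know the best exponent for the number of operations. The rate $\varepsilon^{-2}$ is the best possible for averaging a fixed nondegenerate estimator, but we do not claim it as a lower bound for all algorithms. Our constants are not explicit, and no numerical experiments are reported.
\end{remark}

\section{Locally stationary fields}\label{S4}

\begin{proof}[Proof of Proposition~\ref{P1}]
We use three facts from \cite[Section 1.5]{BGT}. The function $L_i(x)x^{\alpha_i}$ is equivalent at zero to a continuous increasing function $\omega_i$ with $\omega_i(0)=0$. As $x\to0$, $\omega_i(Ax)/\omega_i(x)\to A^{\alpha_i}$ uniformly for bounded $A\ge0$. Finally, $\omega_i(Ax)\ge cA^{\alpha_i-\theta}\omega_i(x)$ when $A\ge1$ and $Ax$ is bounded. For constant $L_i$ we may take $\theta=0$.

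By compactness, $\rho(s,t)^2$ is comparable to $\sum_i\omega_i(|s^i-t^i|)$ on $T\times T$. Let $h_{ij}\le1$ be the largest power of two with $\omega_i(h_{ij})\le4^{-j}$, so that $\omega_i(h_{ij})\ge c4^{-j}$. Let $\mathcal P_j$ consist of the nonempty intersections of $T$ with the closed dyadic boxes of side $h_{ij}$ in block $i$. If $T=[0,1]^d$, keep only the boxes inside $T$. These cells have diameter $O(2^{-j})$. If $\rho(s,t)\le R2^{-j}$, then $|s^i-t^i|\le CR^{2/\alpha_i+\theta}h_{ij}$ for each $i$. This proves C1.

Now let all $\alpha_i<2$ and take $N=n^l+1$. If C2 failed for some $K$, there would be configurations $t_1,\dots,t_N$ with $\ell\to0$ whose $n$th largest covariance eigenvalue is $o(\ell^2)$. Define $h_i$ by $\omega_i(h_i)=\ell^2$. The vectors $(t_a^i-t_1^i)/h_i$ are bounded. Along a subsequence they converge to limits $x_a^i$, and $t_1\to s$. Then
\[
\rho(t_a,t_{a'})^2/\ell^2\to2\sum_i\Delta_i(s)|x_a^i-x_{a'}^i|^{\alpha_i}.
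\]
For $a\neq a'$ the limit is at least one, so the $N$ points $x_a$ are distinct. Hence in some block $i_*$ there are $n+1$ indices $a$ with distinct values $x_a^{i_*}$. For real $z_a$ supported on these indices with $\sum z_a=0$,
\[
\ell^{-2}\operatorname{Var}\Big(\sum_az_aX(t_a)\Big)\to-\sum_i\Delta_i(s)\sum_{a,a'}z_az_{a'}|x_a^i-x_{a'}^i|^{\alpha_i}
=\sum_ic_i\int_{\R^{d_i}}\frac{\big|\sum_az_ae^{\sqrt{-1}\langle\zeta,x_a^i\rangle}\big|^2}{|\zeta|^{d_i+\alpha_i}}\,d\zeta ,
\]
with $c_i>0$. The term $i_*$ is positive unless $z=0$. So the limit is positive definite on an $n$-dimensional space, and the min-max principle gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Sections~\ref{S51}--\ref{S54} concern one root under the original measure $P$. Sections~\ref{S55} and \ref{S56} assemble the roots. Condition C2 is used only in Section~\ref{S53}, and the parts that need C3 are indicated.

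\subsection{The field on one root}\label{S51}

Fix a root $Q$, write $\tau=t_Q$, drop the subscript from $v,y,\psi,p$, and put $G=\max_Qg$. Since $0\le v\le2\beta$, \eqref{mills} bounds the density of $y$ at $x$ by $3\bar\Phi(v)e^{2\max(-x,0)}$. Therefore
\begin{equation}\label{ytail}
\bar\Phi(v)\le p\le4\bar\Phi(v),\qquad P(y\ge-x)\le2pe^{2x}\quad(x\ge0).
\end{equation}
The root has diameter at most $\kappa/\beta\le1/2$, so $r_t:=r(t,\tau)\in[1/2,1]$ on $Q$. The field $X^\circ(t)=X(t)-r_tX(\tau)$ is independent of $y$. Define
\[
U(t)=\beta X^\circ(t)/r_t,\qquad H(t)=U(t)+\beta\big(v-u(t)/r_t\big),\qquad H^*=\max_QH .
\]
Then
\begin{equation}\label{split}
g(t)/r_t=y+H(t).
\end{equation}
We have $U(t)+\beta X(\tau)=\beta X(t)/r_t$. Radial projection onto the unit ball of $L^2(P)$ is a contraction and sends $X(t)/r_t$ to $X(t)$. This gives the first inequality in
\begin{equation}\label{Umetric}
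\beta\rho(s,t)\le\|U(s)-U(t)\|\le6\beta\rho(s,t),
\end{equation}
and the second follows from $|r_s-r_t|\le\rho(s,t)$. Since $U(\tau)=0$, \eqref{dud} shows that $U^*=\max_Q|U|$ has bounded exponential moments of every order. By O1 and $u\ge0$, we have $H^*\le U^*+\kappa'$.

\begin{lemma}\label{Lone}
Let $\Xi\ge0$ be a function of $X^\circ$, and let $q>1$ and $\eta\ge0$. Then
\[
E[\Xi;G\ge-\eta]\le Cpe^{4\eta}(E\Xi^q)^{1/q},\qquad E[\Xi;|G|\le\eta]\le Cp\eta e^{4\eta}(E\Xi^q)^{1/q},
\]
and $E[\psi^{-q};G>0]\le Cp$.
\end{lemma}

\begin{proof}
By \eqref{split}, $G\ge-\eta$ implies $y\ge-H^*-2\eta\ge-(U^*+\kappa'+2\eta)$. If $|G|\le\eta$, then also $|y+H^*|\le2\eta$. Condition on $X^\circ$ and use \eqref{ytail} or the density bound. The conditional probabilities of the two events are at most $Cpe^{4\eta+2U^*}$ and $Cp\eta e^{4\eta+2U^*}$. H\"older's inequality gives the first two claims. The third follows from the first, because $\psi^{-1}\le e^{3(U^*+\kappa')}$ when $G>0$.
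\end{proof}

\subsection{The search}\label{S52}

Let $\mathcal G$ be the event that $\max_Bg\le S(B)+\eta_j$ for every $j\le k$ and every descendant $B$ of $Q$ of depth $j$.

\begin{lemma}\label{Lgood}
$P(\mathcal G^c,\ G\ge-\lambda)\le Cp\exp(-ck^{4/3})$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{osc}
2^{\nu j}\big(\max_Bg-S(B)\big)\le\max_B|F_B|+C\big(1+|X(\tau)|/\beta\big),
\end{equation}
where $F_B$ is a function of $X^\circ$ to which \eqref{dud} applies.

For $\nu=1$, take $F_B(t)=2^j\beta(X^\circ(t)-X^\circ(t_B))$. For $t\in B$, O1 gives $\beta(u(t_B)-u(t))\le\kappa'2^{-j}$. Also
\[
|r_t-r_{t_B}|=\tfrac12|\rho(t,\tau)^2-\rho(t_B,\tau)^2|\le\kappa^22^{-j}/\beta^2 .
\]
These bounds give \eqref{osc}.

For $\nu=2$, let $\Pi$ be multilinear interpolation at the vertices of $B$, whose side is $h=2^{-j}/\beta$. Then $\Pi g\le S(B)$. If a Hilbert-valued function $F$ has a $\Lambda$-Lipschitz derivative, then $F-\Pi F$ vanishes at the vertices and is $C\Lambda h$-Lipschitz on $B$, as one sees by subtracting an affine Taylor polynomial. Apply this to $X^\circ$ and $r_t$ with $\Lambda=C$, and to $u$ with $\Lambda=C\beta$. This gives \eqref{osc} with $F_B=4^j\beta(X^\circ-\Pi X^\circ)$.

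For large $k$, the event $\mathcal G^c$ thus forces $|X(\tau)|>c\lambda\beta$, or $\max_B|F_B|>\lambda/2$ for some $B$. The first event has probability at most $C\bar\Phi(2\beta)e^{-c\lambda^2}\le Cpe^{-c\lambda^2}$, by \eqref{mills}. The second has probability at most $C2^{kD}e^{-c\lambda^2}$, and we apply Lemma~\ref{Lone} to its indicator with $\eta=\lambda$. Since $\lambda^2=k^{4/3}$, the claim follows. For bounded $k$, use Lemma~\ref{Lone} with $\Xi=1$.
\end{proof}

Run Algorithm~\ref{A1} without the limit on splits. Let $J^\infty$ be its output and $n$ its number of splits. Define
\[
\mathcal A_j=\{t\in Q:H(t)\ge H^*-4\eta_j\},
\]
and let $N_j$ be the number of descendants of $Q$ of depth $j$ that meet $\mathcal A_j$. It is a function of $X^\circ$, and $1\le N_j\le C2^{jD}$.

\begin{lemma}\label{Lsearch}
For $s\ge1$,
\[
P(G>0,\ J^\infty=0)\le Cp2^{-(1-\theta)k},\qquad En^s\le Cp2^{\theta k}\max_{j\le k}2^{-j}EN_j^s .
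\]
\end{lemma}

\begin{proof}
We claim that, on $\mathcal G$, if the search finds no positive value at depths $0,\dots,j$, then $G\le\eta_j$. Suppose $G>0$, and take a chain of cells $Q=B_0\supset B_1\supset\cdots$ containing a maximizer. Then $S(B_i)\ge G-\eta_i>-\eta_i$, so $B_i$ is split for each $i<j$. Hence $B_j\in\mathcal L_j$, and $G\le S(B_j)+\eta_j\le\eta_j$, as claimed.

The first probability is therefore at most $P(\mathcal G^c,G>0)+P(|G|\le\eta_k)$, and Lemmas~\ref{Lone} and \ref{Lgood} apply.

Now suppose that $\mathcal G$ holds and a cell of depth $j$ is split. It has a test point with $g\ge-\eta_j$, so $|G|\le\eta_j$. By \eqref{split} this point lies in $\mathcal A_j$. Thus $n\le\sum_{j<k}N_j1\{|G|\le\eta_j\}$ on $\mathcal G$. In all cases $n\le C2^{kD}1\{G\ge-\lambda\}$. The two lemmas give
\[
En^s\le Cp\,k^s\lambda e^{4\lambda}\max_{j\le k}2^{-j}(EN_j^{sq})^{1/q}+Cp .
\]
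Finally $(EN_j^{sq})^{1/q}\le(C2^{kD})^{s(1-1/q)}EN_j^s$. Take $q$ close to one and use $\lambda=o(k)$.
\end{proof}

\subsection{Near-maximizers of a rough field}\label{S53}

The idea is that many separated cells can have nearly equal maxima only if many independent Gaussian variables all fall in short intervals. This is unlikely enough to survive a union bound over all locations.

\begin{lemma}\label{Lrough}
Under C2, $EN_j^s\le C2^{\theta k}$ for all $s\ge1$ and $j\le k$.
\end{lemma}

\begin{proof}
Choose an integer $n_0>(s+1)D/\theta$. Let $N$ be given by C2 for $n_0+2$ eigenvalues. Then choose an integer $L$ with $\kappa N\le2^{\theta L}$, and let $c_0$ be given by C2 for $K=\kappa2^L$. Fix $i_0\ge L$ with $2^{-i_0}\le c_0$, and an integer $L'\geq 0$ with $12\sqrt N\kappa2^{-L'}\le\sqrt{c_0}/2$.

Put $\eta=4\eta_j$ and $\ell_i=2^{-i}/\beta$. Call a depth $i\ge i_0$ \emph{crowded} if some descendant of $Q$ of depth $i-L$ contains $N$ points of $\mathcal A_j$ at mutual distances at least $\ell_i$.

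\emph{Step 1.} We show that
\begin{equation}\label{crowd}
P(i\text{ is crowded})\le C2^{iD}(2^i\eta)^{n_0}.
\end{equation}
Consider the tuples $(B_1,\dots,B_N)$ of descendants of $Q$ of depth $i+L'$ that have a common ancestor of depth $i-L$ and contain points $t_l\in B_l$ at mutual distances at least $\ell_i$. There are at most $C2^{iD}$ such tuples. If $i$ is crowded, then for one of them the maxima $M_l=\max_{B_l}H$ are all within $\eta$ of each other.

Fix a tuple and deterministic points $t_l$ as above. By C2, the span of the $X(t_l)$ has a subspace of dimension $n_0+2$ on which $\sum_l(E[X(t_l)e])^2\ge c_0\ell_i^2\|e\|^2$. In it, choose orthonormal variables $\xi=(\xi_1,\dots,\xi_{n_0})$ orthogonal to $X(\tau)$ and $X(t_1)$. Put $a(t)=E[U(t)\xi]=\beta E[X(t)\xi]/r_t$. Then
\[
a(t_1)=0,\qquad\sum_l\langle a(t_l),x\rangle^2\ge c_04^{-i}|x|^2\quad(x\in\R^{n_0}).
\]
By \eqref{Umetric}, $|a(t)-a(t_l)|\le6\kappa2^{-i-L'}$ on $B_l$.

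Write $H=\langle a,\xi\rangle+H'$, where $H'$ is independent of $\xi$, and condition on $H'$. As a function of $\xi$, the difference $M_l-\langle a(t_l),\xi\rangle$ is $6\kappa2^{-i-L'}$-Lipschitz. So $F(\xi)=(M_l-M_1)_{l\le N}$ is the linear map $(\langle a(t_l),\xi\rangle)_{l\le N}$ plus a map with Lipschitz constant at most $\sqrt{c_0}\,2^{-i}/2$. It follows that
\[
|F(x)-F(x')|\ge\tfrac12\sqrt{c_0}\,2^{-i}|x-x'| .
\]
The set $\{|F|\le\sqrt N\eta\}$ therefore has diameter at most $C2^i\eta$ and Gaussian measure at most $C(2^i\eta)^{n_0}$. This proves \eqref{crowd}.

\emph{Step 2.} Let $\mathcal I$ be the set of multiples of $L$ in $[i_0,j-\theta k]$. For $i\in\mathcal I$ we have $2^i\eta\le4\lambda2^{-\theta k}$. By \eqref{crowd} and the choice of $n_0$, some $i\in\mathcal I$ is crowded with probability at most $C2^{-skD}$. This event contributes $O(1)$ to $EN_j^s$.

If $i$ is not crowded, the part of $\mathcal A_j$ in a cell of depth $i-L$ is covered by $N$ balls of radius $\ell_i$. It therefore meets at most $\kappa N$ cells of depth $i$. So the number of cells meeting $\mathcal A_j$ grows by a factor of at most $\kappa N\le2^{\theta L}$ from depth $i-L$ to depth $i$. The depths up to $j$ not covered by these steps form at most two intervals, of total length at most $\theta k+C$. Thus $N_j\le C2^{\theta k}2^{\theta kD}$ when no $i\in\mathcal I$ is crowded. Renaming $\theta$ completes the proof.
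\end{proof}

\subsection{Near-maximizers of a smooth field}\label{S54}

\begin{lemma}\label{Lsmooth}
Under C3, $EN_j^2\le C2^{\theta k}$ for all $j\le k$.
\end{lemma}

\begin{proof}
The derivatives $\partial_iX(\tau)$ are linearly independent by C3, and they are orthogonal to $X(\tau)$ because $\|X(t)\|=1$. Let $\xi\in\R^d$ be an orthonormal basis of their span and put $a(t)=E[U(t)\xi]$. The map $a/\beta=E[X(t)\xi]/r_t$ has a $C$-Lipschitz derivative, whose singular values at $\tau$ are at least $1/\kappa$. Since $Q$ is a cube of side $1/\beta$ and $\beta_0$ is large,
\[
|a(s)-a(t)|\ge c\beta|s-t|,\qquad|a(t)|\le C\qquad(s,t\in Q).
\]
Write $H=\langle a,\xi\rangle+H'$ and condition on $H'$. Put $\eta=4\eta_j=4\lambda4^{-j}$. For $x\in\R^d$, let $\mathcal A(x)$ be the set of $t\in Q$ where $\langle a(t),x\rangle+H'(t)$ is within $\eta$ of its maximum. Define the convex body
\[
\mathcal K(x)=x+\operatorname{conv}a(\mathcal A(x))+\{z:|z|\le\sqrt\eta\}.
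\]
The set $\mathcal A(\xi)=\mathcal A_j$ contains at least $cN_j$ points that are $2^{-j}/\beta$ apart in Euclidean distance. Their images under $a$ are $c2^{-j}$ apart, and $\sqrt\eta\ge2^{-j}$. Hence
\begin{equation}\label{vol}
\mes\mathcal K(\xi)\ge cN_j2^{-jd}.
\end{equation}
For $t\in\mathcal A(x)$ and $t'\in\mathcal A(x')$, adding the two defining inequalities gives $\langle x-x',a(t)-a(t')\rangle\ge-2\eta$. So for $z\in\mathcal K(x)$ and $z'\in\mathcal K(x')$,
\begin{equation}\label{mono}
\langle x-x',z-z'\rangle\ge|x-x'|^2-2\sqrt\eta\,|x-x'|-2\eta\ge-3\eta .
\end{equation}

Fix $\upsilon>0$ and a unit cube in $\R^d$. Let $\mathcal S$ be the set of $x$ in this cube with $\mes\mathcal K(x)\ge\upsilon$. By John's theorem, the largest ellipsoid in $\mathcal K(x)$ has volume at least $d^{-d}\upsilon$. Let $\mathcal K'(x)$ be that ellipsoid shrunk by one half about its center, and put $\mathcal S_z=\{x\in\mathcal S:z\in\mathcal K'(x)\}$.

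If $x_0\in\mathcal S_z$, then $\mathcal K(x_0)\supset z+\mathcal E$ for a centered ellipsoid $\mathcal E$ of volume at least $c\upsilon$. For any $x\in\mathcal S_z$ and $e\in\mathcal E$, \eqref{mono} gives $\langle x-x_0,e\rangle\le3\eta$. So $\mathcal S_z-x_0$ lies in $3\eta$ times the polar ellipsoid of $\mathcal E$, and $\mes\mathcal S_z\le C\eta^d/\upsilon$. All the bodies $\mathcal K(x)$, $x\in\mathcal S$, lie in one ball of radius $C\sqrt\lambda$. By Fubini's theorem,
\[
c\upsilon\mes\mathcal S\le\int_{\mathcal S}\mes\mathcal K'(x)\,dx=\int\mes\mathcal S_z\,dz\le C\lambda^{d/2}\eta^d/\upsilon .
\]
Summing over unit cubes against the Gaussian density gives $P(\mes\mathcal K(\xi)\ge\upsilon)\le C\lambda^{d/2}\eta^d\upsilon^{-2}$. With \eqref{vol} this yields $P(N_j\ge x)\le C\lambda^{3d/2}x^{-2}$. Since $N_j\le2^{kd}$, we obtain $EN_j^2\le Ck\lambda^{3d/2}$.
\end{proof}

\subsection{The sum over the roots}\label{S55}

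From now on we assume that for some $s_0\ge\max(1,1/\chi)$ and every root $Q$,
\begin{equation}\label{hyp}
En_Q^{s_0}\le Cp_Q2^{(s_0\chi-1+\theta)k}.
\end{equation}
By Lemmas~\ref{Lsearch}--\ref{Lsmooth}, this holds under C3 with $\chi=1/2$ and $s_0=2$. It holds under C2 with any $\chi\le1/2$ and $s_0=1/\chi$.

Let $E_Q=\{\max_Qg>0\}$ and $\hat n_Q=\min(n_Q,2^{\chi k})$. We always have $J_k(Q)\le1_{E_Q}$. Markov's inequality, \eqref{hyp} and Lemma~\ref{Lsearch} give, for $s\ge s_0$,
\begin{equation}\label{cell}
P(J_k(Q)\ne1_{E_Q})\le Cp_Q2^{-(1-\theta)k},\qquad E\hat n_Q^s\le Cp_Q2^{(s\chi-1+\theta)k}.
\end{equation}

\begin{lemma}\label{Lpair}
We have $W\le Cw$. For roots $Q,Q'$ with $R=\beta\rho(t_Q,t_{Q'})$,
\[
P(E_Q\cap E_{Q'})\le C(p_Q+p_{Q'})e^{-cR^2}.
\]
\end{lemma}

\begin{proof}
The variance of $(X(s)+X(t))/2$ is $1-\rho(s,t)^2/4$. By \eqref{mills}, for $z\ge0$,
\begin{equation}\label{two}
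P(X(s)+X(t)>2z)\le\bar\Phi(z)e^{-z^2\rho(s,t)^2/8}.
\end{equation}
Let $q_Q=\bar\Phi(u(t_Q))$, and let $Y$ be the number of roots with $g(t_Q)>0$. Apply \eqref{two} with $z=(u(t_Q)+u(t_{Q'}))/2\ge u_*$, and note that $u_*^2\rho(t_Q,t_{Q'})^2\ge cR^2-C$. By C1,
\[
EY^2\le C\sum_{Q,Q'}(q_Q+q_{Q'})e^{-cR^2}\le C\sum_Qq_Q .
\]
Hence $w\ge(EY)^2/EY^2\ge c\sum_Qq_Q$. Also $w\ge\bar\Phi(\beta)\ge c\beta^D\bar\Phi(2\beta)$. There are at most $C\beta^D$ roots, so \eqref{ytail} gives $W\le4\sum_Qq_Q+C\beta^D\bar\Phi(2\beta)\le Cw$.

If $u_*<\beta_0$, then $R\le8\beta_0$, and the second claim follows from $P(E_Q)\le Cp_Q$. Otherwise $v_Q,v_{Q'}\ge\beta/4$. Put $x=R^2/2048$, so that $z=(v_Q+v_{Q'})/2-x/\beta\ge\beta/8$. By \eqref{two} and \eqref{ytail},
\[
P(y_Q>-x,\ y_{Q'}>-x)\le2(p_Q+p_{Q'})e^{2x-R^2/512}=2(p_Q+p_{Q'})e^{-R^2/1024}.
\]
By Lemma~\ref{Lone}, $P(E_Q,\ y_Q\le-x)\le e^{-3x}E[\psi_Q^{-1};E_Q]\le Cp_Qe^{-3x}$, and the same holds for $Q'$. Adding the three bounds proves the claim.
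\end{proof}

Let $I_Q$ be the indicator that $Q$ is the first root, in the order $\prec$, for which $E_Q$ occurs. Put $Z_\infty=VI_{\bQ}/\psi_{\bQ}$. By \eqref{cm} and Lemmas~\ref{Lone} and \ref{Lpair},
\[
\tE Z_\infty=w,\qquad\tE Z_\infty^2\le Cw^2 .
\]
If $I_{Q,k}\ne I_Q$, then $E_Q$ occurs. Moreover, either a search in $\mathcal N_k(Q)$ gave the wrong answer, or $E_{Q'}$ occurs for some $Q'\notin\mathcal N_k(Q)$. The neighbour relation is symmetric and $|\mathcal N_k(Q)|\le\kappa k^D$. So \eqref{cell} and Lemma~\ref{Lpair} give
\[
\sum_QP(I_{Q,k}\ne I_Q)\le CW\big(k^D2^{-(1-\theta)k}+e^{-ck^2}\big).
\]
By \eqref{cm} this sum bounds the bias of $Z_k$. By \eqref{cm} and H\"older's inequality,
\[
\tE(Z_k-Z_\infty)^2\le\kappa'W\Big(\sum_QE[\psi_Q^{-q};E_Q]\Big)^{1/q}\Big(\sum_QP(I_{Q,k}\ne I_Q)\Big)^{1-1/q}.
\]
Taking $q$ large and using Lemmas~\ref{Lone} and \ref{Lpair}, we obtain
\begin{equation}\label{err}
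|\tE Z_k-w|\le Cw2^{-(1-\theta)k},\qquad\tE(Z_k-Z_\infty)^2\le Cw^22^{-(1-\theta)k}.
\end{equation}

The number $m_k$ of sites used by $Z_k$ is at most $Ck^D+C\sum_{Q'\in\mathcal N_k(\bQ)}\hat n_{Q'}$. The second relation in \eqref{cm}, symmetry and \eqref{cell} give, for $s\ge s_0$,
\begin{equation}\label{cost}
\tE m_k^s\le Ck^{sD}\Big(1+W^{-1}\sum_QE\hat n_Q^s\Big)\le C2^{(s\chi-1+\theta)k}.
\end{equation}

\subsection{The random level}\label{S56}

Measure the cost of Algorithm~\ref{A2} by $(m_{\bk}+m_{\bk-1})^s$, where $m_0=0$ and $s\ge s_0$. Thus $s=1$ counts sites, and $s=3$ bounds operations up to a constant. Take $\gamma=s\chi$. Telescoping gives $\tE Z=\tE Z_{\bar k}$, where the series converges absolutely by \eqref{err}. By \eqref{err} and \eqref{cost},
\begin{equation}\label{final}
\tE Z^2=\sum_{k\le\bar k}\frac{\tE(Z_k-Z_{k-1})^2}{\pi_k}\le Cw^2\Sigma,\qquad\tE(\text{cost})\le C\Sigma,\qquad\Sigma=\sum_{k\le\bar k}2^{(\gamma/2-1+\theta)k}.
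\end{equation}
For $\chi=1/2$ and $s=3$ we have $\gamma=3/2$, so $\Sigma$ is finite with $\bar k=\infty$. This proves the first part of Theorem~\ref{T1}.

Under C2, take $k=\lceil2\log_2(C/\varepsilon)\rceil$. By \eqref{err}, $Z_k$ has bias at most $\varepsilon w$ and second moment at most $Cw^2$. It always uses at most $Ck^D2^{\chi k}\le C\varepsilon^{-3\chi}$ sites, and $\chi$ may be arbitrarily small. This proves the second part. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Here $\nu=1$, and we use the notation of Sections~\ref{S51} and \ref{S52}.

\begin{lemma}\label{Lgen}
Under C1 alone, $EN_j\le C2^{\theta k}2^{jD/2}$ for all $j\le k$.
\end{lemma}

\begin{proof}
For a descendant $B$ of $Q$ of depth $j$, let $h_B(t)=E[U(t)U(t_B)]$. Let $\mathcal F_B$ be the set of continuous functions $F$ on $Q$ with $\max_BF\ge\max_QF-4\eta_j$. Since $\|U(t_B)\|\le6\kappa$, the Cameron--Martin formula and H\"older's inequality give
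\[
P(H\in\mathcal F_B)=E\big[e^{U(t_B)-\|U(t_B)\|^2/2};\ H-h_B\in\mathcal F_B\big]\le CP(H-h_B\in\mathcal F_B)^{1/q}.
\]
Suppose that $H-h_B\in\mathcal F_B$ and $H-h_{B'}\in\mathcal F_{B'}$. Then there are $t\in B$ and $t'\in B'$ with
\[
(H-h_B)(t)\ge(H-h_B)(t')-4\eta_j,\qquad(H-h_{B'})(t')\ge(H-h_{B'})(t)-4\eta_j .
\]
Adding these, we find $E[(U(t_B)-U(t_{B'}))(U(t)-U(t'))]\le8\eta_j$. Put $x=\|U(t_B)-U(t_{B'})\|$. By \eqref{Umetric}, $x(x-12\kappa2^{-j})\le8\eta_j$, and so $\beta\rho(t_B,t_{B'})\le x\le C\sqrt{\eta_j}$.

By C1, at most $C(2^j\sqrt{\eta_j})^D=C\lambda^{D/2}2^{jD/2}$ of the events $\{H-h_B\in\mathcal F_B\}$ occur at the same time. Their probabilities therefore sum to at most this number. H\"older's inequality over the at most $C2^{jD}$ cells gives
\[
EN_j\le C2^{jD(1-1/q)}\big(\lambda^{D/2}2^{jD/2}\big)^{1/q}.
\]
Take $q$ close to one.
\end{proof}

Since $D\ge2$, Lemmas~\ref{Lsearch} and \ref{Lgen} give \eqref{hyp} with $\chi=D/2$ and $s_0=1$. So \eqref{final} holds with $\gamma=D/2$ for sites, and with $\gamma=3D/2$ for operations.

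If $\gamma<2$, take $\bar k=\infty$. Then $Z$ is unbiased and $\Sigma$ is finite. If $\gamma\ge2$, take $\bar k=\lceil(1-\theta)^{-1}\log_2(C/\varepsilon)\rceil$, so that the bias is at most $\varepsilon w/2$ by \eqref{err}. The total expected cost is at most $C\Sigma^2\varepsilon^{-2}\log(1/\delta)$. After renaming $\theta$, this is at most $C\varepsilon^{-\gamma-\theta}\log(1/\delta)$. \qed

\section{Proof of Theorem \ref{T3}}\label{S7}

Represent the field as
\[
X(t)=(d+1)^{-1/2}\Big(\xi_0+\sum_{i=1}^dA_i\cos(t_i-\zeta_i)\Big),
\]
where $\xi_0$ is standard normal and the $(A_i,\zeta_i)$ are the polar coordinates of independent standard normal pairs. The event that $A_i\le1$ and $\zeta_i\in[0,1]$ for all $i$ has positive probability. On it, $X$ is maximal at $\zeta=(\zeta_1,\dots,\zeta_d)$, and $X(t)\ge X(\zeta)-|t-\zeta|^2/2$. Conditioning on all the $A_i$ and $\zeta_i$ shows that, for $0<h<1$, this event occurs together with $1-h/2<X(\zeta)\le1$ with probability at least $c_1h$, for some $c_1>0$.

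Put $\ell=\sqrt{h/d}$. For $z\in[0,\ell]^d$, let
\[
\mu_z(t)=\max\big(0,\ h-\operatorname{dist}(t,z+\ell\mathbb Z^d)\big),
\]
with Euclidean distance. This is an admissible mean. Some lattice point $t\in T$ satisfies $|t-\zeta|^2\le h$. On the event just described, $X(t)+\mu_z(t)\ge X(\zeta)+h/2>1$, whereas $\max X\le1$. Since $\mu_z\ge0$, it follows for every $z$ that
\[
w_{\mu_z}\ge w_0+c_1h .
\]
Choose $h=2\varepsilon/c_1$. Then no output is within relative error $\varepsilon$ of both $w_0$ and $w_{\mu_z}$.

Let $z$ be uniform on $[0,\ell]^d$, and run the algorithm on $0$ and on $\mu_z$ with the same internal randomness. Each run succeeds with probability at least $3/4$, so the outputs differ with probability at least $1/2$. They can differ only if the run on $0$ evaluates a point where $\mu_z>0$. That run is independent of $z$, and each fixed point has $\mu_z>0$ with probability at most $(2h/\ell)^d\le Ch^{d/2}$. Its expected number of evaluations is therefore at least $ch^{-d/2}$, which is of order $\varepsilon^{-d/2}$. \qed

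\end{document}
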